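\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{partone}{Theorem 1, Part (1)}
\newtheorem*{parttwo}{Theorem 1, Part (2)}
\newtheorem*{partthree}{Theorem 1, Part (3)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\la{\lambda}
\def\st{{\tilde s}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\cM{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\Dt{{\widetilde D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}

\title{Asymptotic formulas for restriction coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic values of the multiplicities in the restriction of a large irreducible $GL_n$-module to the symmetric group. Our main result has three parts. The first is a bound on the character of an arbitrary irreducible module at an arbitrary permutation matrix. The second shows that every irreducible module of dimension at least $\exp((\frac12+\epsilon)n\log^2n)$ restricts, multiplicity by multiplicity, like a multiple of the regular representation, and that the constant $\frac12$ is sharp. The third is an asymptotic formula in terms of tableaux which holds for almost all partitions $\la$ and extends to the stable range. It gives the coefficients of $s_\la$ in the irreducible character basis of Orellana and Zabrocki in all degrees up to $(1-\delta)|\la|/\log|\la|$.
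\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The permutation matrices form a copy of the symmetric group $S_n$ inside $GL_n$, so each irreducible polynomial $GL_n$-module $W^\la$ is a direct sum of Specht modules $S^\nu$. We write $r_\la^\nu$ for the multiplicity of $S^\nu$. Orellana and Zabrocki \cite{OZ}, and independently Assaf and Speyer \cite{AS}, constructed a basis $\{\st_\mu\}$ of the symmetric functions whose values at permutation matrices are the irreducible characters of $S_n$. The expansion of a Schur function in this basis is
\[
s_\la=\sum_\mu r_{\la\mu}\,\st_\mu ,
\]
where $r_{\la\mu}$ is the common value of $r_\la^{(n-|\mu|,\mu)}$ for all large $n$. The problem of describing these numbers is known as the {\it restriction problem}, and it is the open problem that motivates \cite{OZ}. In this paper we determine them up to a factor $1+o(1)$ in a range where $\la$, $\nu$ and $n$ all grow.

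Two expressions appear in the answer. Let $f^\nu$ and $f^{\nu/\kappa}$ count standard tableaux. If the restriction of $W^\la$ were a multiple of the regular representation, then $r_\la^\nu$ would be $f^\nu\dim W^\la/n!$. For the second expression, let $K_\la(m)$ be the number of column strict tableaux of shape $\la$ whose set of entries is exactly $\{1,\ldots,m\}$, and put
\begin{equation}\label{eq:T}
T_\la^\nu=\sum_{m=0}^n\frac{K_\la(m)\,f^{\nu/(n-m)}}{m!}\,.
\end{equation}
Thus $T_\la^\nu$ counts pairs of tableaux, with a pair on $m$ letters given the weight $1/m!$.

We can now state the main theorem. All logarithms are natural unless a base is shown.

\begin{theorem}\label{th:main}
Let $\la$ be a partition of $N$ with at most $n$ parts and let $D=\dim W^\la$.
\begin{enumerate}
\item There is an absolute constant $c>0$ such that if $n\geq300$ and $w\in S_n$ moves $u$ points, then the character of $W^\la$ satisfies
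\[
|s_\la(w)|\leq D^{\,1-cu/(n\log n)} .
\]
\item Let $0<\epsilon\leq1$ and let $n$ be large in terms of $\epsilon$. If $\log D\geq(\frac12+\epsilon)\,n\log^2n$, then for every $\nu\vdash n$,
\[
\left|r_\la^\nu-\frac{f^\nu D}{n!}\right|\leq 2n^{-\epsilon}\,\frac{f^\nu D}{n!}\,.
\]
This fails if $\frac12$ is replaced by any smaller constant.
\item For $0<\delta<1$ there is a constant $C_\delta$ with the following property. Let $L=\max(\la_1,\ell(\la))$, and suppose that $N\geq2$ and that $\theta=L\log^2N/N$ is less than $1/C_\delta$. If $n\geq2L$ and $\nu\vdash n$ satisfies $n-\nu_1\leq(1-\delta)N/\log N$, then $T_\la^\nu>0$ and
\[
|r_\la^\nu-T_\la^\nu|\leq C_\delta\,\theta\;T_\la^\nu .
\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) make no assumption on the shape of $\la$. In part (3) there is no upper bound on $n$, and by taking $n$ large we obtain the coefficients in the irreducible character basis,
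\begin{equation}\label{eq:stable}
r_{\la\mu}=\bigl(1+O_\delta(\theta)\bigr)\,\frac{f^\mu}{d!}\sum_{m\geq d}\frac{K_\la(m)}{(m-d)!}
\qquad\text{for }d=|\mu|\leq(1-\delta)\frac{N}{\log N}\,.
\end{equation}
By a theorem of Erd\H{o}s and Lehner \cite{EL}, almost all partitions of $N$ have $L=O(\sqrt N\log N)$, and for these $\theta=O(N^{-1/2}\log^3N)$. Every $\st_\mu$ in the stated range then occurs in $s_\la$, and within each degree the coefficients are asymptotically proportional to $f^\mu$.

The formula also shows how large $n$ must be for the stable value to be nearly attained. The argument in \cite{OZ} gives exact stability for $n>N+\mu_1$. We show in Theorem \ref{th:onset} that the ratio $r_\la^{(n-|\mu|,\mu)}/r_{\la\mu}$ jumps from $o(1)$ to $1-o(1)$ much earlier, at $n\sim N/\log N$.

The restriction problem goes back to Littlewood, whose plethystic formula \cite{Lit,ST} is our starting point. Positive rules are known for special shapes, for instance in the work of Narayanan, Paul, Prasad and Srivastava \cite{NPPS} and of Lee \cite{Lee2}, and Lee \cite{Lee1} has given conditions for vanishing. For the related plethysm and Kronecker coefficients, positive rules have recently been found when one partition has two rows \cite{PPS,LP}. In general the restriction coefficients are known to lie in the quantum counting class $\#\mathsf{BQP}$ \cite{CHPPW}. We do not give an exact combinatorial rule here, and that problem remains open.

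The closest asymptotic results that we know concern special families of modules. Howe \cite{Howe} treated the symmetric powers of a fixed representation of a fixed finite group. Fulman \cite{Ful} showed that the tensor powers $(\CC^n)^{\otimes N}$ become close to regular, in separation distance, at $N\sim n\log n$. Part (2) can be read as a version of that threshold for a single, arbitrary irreducible module. Part (1) is analogous to the bounds for symmetric group characters of Larsen and Shalev \cite{LS} and of F\'eray and \'Sniady \cite{FS}. For unitary groups, Avni, Glazer and Larsen \cite{AGL} bound characters by a power of the degree at elements with well spread eigenvalues. We need a bound whose exponent has the right order for every permutation, including the transpositions.

Our method is to write a character value as the average of a product of minors, one for each column of $\la$, and to separate the columns with H\"older's inequality. This proves parts (1) and (2). In the stable range the resulting bound is not small enough to sum over the group. We gain the missing factor by moving the eigenvalues of each cycle off the unit circle and applying Cauchy's estimate. The two moment estimates for minors on which everything rests are proved in the appendices.

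\section{Notation and Preliminaries}

We follow \cite{Mac} for partitions and symmetric functions. Throughout, $\la\vdash N$, the column heights of $\la$ are $\la'_1,\la'_2,\ldots$, and $L=\max(\la_1,\la'_1)$. Note that $L\geq\sqrt N$. The {\it content} $\ct(x)$ of a cell is its column index minus its row index, so that $|\ct(x)|<L$. By the hook content formula,
\begin{equation}\label{eq:hook}
D_k:=s_\la(1^k)=\frac{f^\la}{N!}\prod_{x\in\la}(k+\ct(x)),
\end{equation}
which is positive exactly when $k\geq\ell(\la)$. Comparing the products factor by factor gives
\begin{equation}\label{eq:ratio}
D_j\leq\Bigl(\frac{j+L}{k+L}\Bigr)^ND_k\quad(0\leq j\leq k),
\qquad
D_k\leq\Bigl(\frac{k-L}{j-L}\Bigr)^ND_j\quad(L<j\leq k).
\end{equation}
The first inequality implies
\begin{equation}\label{eq:step}
kD_{k-1}\leq k\,e^{-N/(k+L)}D_k,
\quad\text{and so}\quad
kD_{k-1}\leq\frac{D_k}{\log N}\ \text{ if }k+L\leq\frac N{\log N}\,.
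\end{equation}
Sorting tableaux by their sets of entries, we have
\begin{equation}\label{eq:packed}
D_k=\sum_m\binom kmK_\la(m),\qquad D_k-kD_{k-1}\leq K_\la(k)\leq D_k .
\end{equation}

For a square matrix $g$, we write $s_\la(g)$ for the value of $s_\la$ at the eigenvalues of $g$, and we identify a permutation with its matrix. The operator norm is $\|g\|$, the Hilbert--Schmidt norm is $\|g\|_2$, and $\Delta_h(g)$ is the upper left $h\times h$ minor. All projections are orthogonal. A {\it uniform} projection of rank $h$ is one whose distribution is invariant under unitary conjugation.

\subsection{Plethysm and restriction}
Let $H=1+h_1+h_2+\cdots$ and $H_+=H-1$. Then $\langle s_\la,H^k\rangle=D_k$ and $\langle s_\la,H_+^m\rangle=K_\la(m)$. Littlewood's formula \cite{Lit,ST} states that $r_\la^\nu=\langle s_\la,s_\nu[H]\rangle$. Separating the constant term of $H$, as is done in \cite{OZ,Lee1}, gives
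\begin{equation}\label{eq:lit}
r_\la^\nu=\sum_{m=0}^n\bigl\langle s_\la,\,s_{\nu/(n-m)}[H_+]\bigr\rangle .
\end{equation}
Suppose that $\nu=(n-d,\mu)$ with $\mu\vdash d$. By the Pieri rule, the right side of \eqref{eq:lit} is the sum of the nonnegative integers $\langle s_\la,s_\kappa[H_+]\rangle$ over all $\kappa$ such that $\kappa/\mu$ is a horizontal strip and $\kappa_1\leq n-d$. Hence $r_\la^{(n-d,\mu)}$ is weakly increasing in $n$, with limit $r_{\la\mu}$. Also
\begin{equation}\label{eq:skew}
f^{\nu/(n-m)}\leq\binom mdf^\mu,\quad\text{with equality if }m\leq n-\mu_1,
\end{equation}
since in the latter case the first row of the skew shape shares no column with the other rows. As $K_\la(m)=0$ for $m>N$, this shows that \eqref{eq:stable} follows from part (3) of Theorem \ref{th:main}.

Finally, since $|\chi^\nu(w)|\leq f^\nu$, the orthogonality of characters gives
\begin{equation}\label{eq:orth}
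\Bigl|\frac{n!\,r_\la^\nu}{f^\nu D_n}-1\Bigr|\leq\sum_{w\neq1}\frac{|s_\la(w)|}{D_n}\,.
\end{equation}
At most $n!/(n-u)!\leq n^u$ elements of $S_n$ move exactly $u$ points.

\section{Characters as averages of products of minors}

In this section we prove the character bound. Let $U$ be a Haar distributed $n\times n$ unitary matrix. For an $n\times n$ matrix $g$ and a real number $q>0$, define
\[
\cM_h(g,q)=\EE\,|\Delta_h(U^*gU)|^q .
\]
The {\it reduced height} of a column of height $h$ is $\min(h,n-h)$.

\begin{lemma}\label{lem:holder}
Assign to each column $j$ of $\la$ a number $q_j\geq1$, with $\sum_j1/q_j\leq1$. Then
\[
|s_\la(g)|\leq D_n\prod_j\cM_{\la'_j}(g,q_j)^{1/q_j}.
\]
If $g$ is unitary, then any of the columns may be omitted from both the sum and the product, and each height may be replaced by the reduced height.
\end{lemma}

\begin{proof}
The unit vector $v=\bigotimes_j(e_1\wedge\cdots\wedge e_{\la'_j})$ is a highest weight vector of a copy of $W^\la$ in $\bigotimes_j\bigwedge^{\la'_j}\CC^n$, and $\langle gv,v\rangle=\prod_j\Delta_{\la'_j}(g)$. By Schur's lemma, the average of the projections onto the vectors $Uv$ is the scalar $1/D_n$ on $W^\la$. This gives the classical formula (see \cite{FK})
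\[
s_\la(g)=D_n\;\EE\prod_j\Delta_{\la'_j}(U^*gU),
\]
and the first claim follows from H\"older's inequality. The minors of a unitary matrix have absolute value at most $1$, so factors may be dropped before H\"older's inequality is applied. Complementary principal minors of a unitary matrix have the same absolute value, so $\cM_h(g,q)=\cM_{n-h}(g,q)$.
\end{proof}

We use two estimates for these moments. The first is precise when $h$ and $q$ are small compared with $n$, and does not require $g$ to be unitary. The second holds for all $h$ and $q$. They are proved in Sections \ref{sec:appI} and \ref{sec:appII}.

\begin{prop}\label{prop:low}
Let $g$ be an $n\times n$ matrix with $\tr g=\tau n$, where $\tau\geq0$, and put $B=g-\tau I$. Let $t>0$ and $L_0$ satisfy
\[
t\geq\tau,\qquad L_0\leq n/3,\qquad 200L_0\|B\|^2\leq t^2n .
\]
Then for $1\leq h\leq L_0$ and $0<q\leq L_0$,
\[
\cM_h(g,q)^{1/q}\leq t^h\exp\Bigl(\frac{200\,hL_0\|B\|_2^2}{t^2n^2}\Bigr).
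\]
\end{prop}

\begin{prop}\label{prop:high}
There is an absolute constant $0<c_1<1$ such that if $n\geq300$, $1\leq h\leq n/2$, $q>0$ and $w\in S_n$ moves $u$ points, then
\[
\cM_h(w,q)\leq(1+q/n)^{-c_1hu}.
\]
\end{prop}

To compare these bounds with the dimension, we split the diagram into sets of columns. If $\cC$ is a set of columns of $\la$, let $D(\cC)$ be the dimension of the $GL_n$-module indexed by the diagram with those columns. Put
\[
\varphi(a)=n\log(1+a/n)+a\log(1+n/a),\qquad\varphi(0)=0 .
\]

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item[(a)] For disjoint sets of columns, $D(\cC\cup\cC')\leq D(\cC)D(\cC')$.
\item[(b)] If $\cC$ has $a$ columns, all of reduced height at most an integer $h$, then $\log D(\cC)\leq2h\varphi(a)$.
\item[(c)] If $\cC$ has at most $n$ columns and their reduced heights have sum $N'$, then $\log D(\cC)\leq n+N'\log(2\sqrt n)$.
\end{enumerate}
\end{lemma}

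\begin{proof}
Statement (a) holds because $W^{\alpha+\beta}$ is a constituent of $W^\alpha\otimes W^\beta$.

For (b) and (c), divide $\cC$ into the columns of height at most $n/2$ and the others. Dualizing the second module and twisting by a power of the determinant replaces each of its column heights by the reduced height. So $D(\cC)$ is at most a product of two numbers $s_\kappa(1^n)$, where the column heights of the two diagrams $\kappa$ are the reduced heights in $\cC$.

In case (b), $\kappa$ has at most $h$ rows and size at most $ah$. By the Cauchy identity, $W^\kappa$ occurs in the space of polynomials of degree at most $ah$ in $nh$ variables. That space has dimension $\binom{nh+ah}{ah}\leq e^{h\varphi(a)}$.

In case (c), put $k=|\kappa|$. Use \eqref{eq:hook} together with $f^\kappa\leq\sqrt{k!}$ and $k!\geq n^ke^{-n}$. This gives $s_\kappa(1^n)\leq(2n)^k/\sqrt{k!}\leq e^{n/2}(2\sqrt n)^k$.
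\end{proof}

\begin{partone}
If $n\geq300$ and $w\in S_n$ moves $u$ points, then $|s_\la(w)|\leq D_n^{\,1-cu/(n\log n)}$, where $c=c_1/24$.
\end{partone}

\begin{proof}
Columns of height $n$ affect neither side, so we discard them. Let $\Lambda=\lceil\log_2n\rceil\leq2\log n$. For $0\leq i<\Lambda$, let $a_i$ be the number of columns with reduced height in $[2^i,2^{i+1})$, and give each of these columns the exponent $q=\Lambda a_i$. Lemma \ref{lem:holder} and Proposition \ref{prop:high} give
\begin{equation}\label{eq:S}
\frac{|s_\la(w)|}{D_n}\leq\exp\Bigl(-\frac{c_1u}{\Lambda}\,\Sigma\Bigr),
\qquad\text{where }\Sigma=\sum_i2^i\log(1+\Lambda a_i/n).
\end{equation}

We claim that $\varphi(a)\leq3n\log(1+\Lambda a/n)$ for every integer $a\geq1$. The first term of $\varphi(a)$ is at most $n\log(1+\Lambda a/n)$. The second is at most $\min(\Lambda a,n)$, because $\log(1+n)\leq\Lambda$. The claim now follows from the inequality $\min(z,1)\leq2\log(1+z)$ for $z\geq0$.

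By Lemma \ref{lem:dim}(a) and (b), $\log D_n\leq4\sum_i2^i\varphi(a_i)\leq12n\Sigma$. Substituting this in \eqref{eq:S} completes the proof.
\end{proof}

\section{Large modules and the regular representation}

Part (1) and \eqref{eq:orth} already show that the restriction is close to regular when $\log D_n$ exceeds a large multiple of $n\log^2n$. To find the sharp constant, we show that most of the dimension of a module near the threshold comes from columns to which Proposition \ref{prop:low} applies.

\begin{parttwo}
Let $0<\epsilon\leq1$ and let $n$ be large in terms of $\epsilon$. If $\log D_n\geq(\frac12+\epsilon)n\log^2n$, then for every $\nu\vdash n$,
\[
\Bigl|\frac{n!\,r_\la^\nu}{f^\nu D_n}-1\Bigr|\leq2n^{-\epsilon}.
\]
\end{parttwo}

The sharpness of the constant $\frac12$ is Corollary \ref{cor:sharp} below.

\begin{proof}
It is enough to show that $|s_\la(w)|\leq n^{-(1+\epsilon/2)u}D_n$ whenever $w$ moves $u\geq2$ points. Indeed, the right side of \eqref{eq:orth} is then at most $\sum_{u\geq2}n^{-\epsilon u/2}\leq2n^{-\epsilon}$.

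Suppose that some $w$ violates this inequality. We shall bound $D_n$ from above; implied constants may depend on $\epsilon$. If $a$ columns have reduced height at least $h$, then Lemma \ref{lem:holder} with $q_j=a$ and Proposition \ref{prop:high} give $|s_\la(w)|\leq(1+a/n)^{-c_1hu}D_n$. Therefore
\begin{equation}\label{eq:few}
h\log(1+a/n)\leq(2/c_1)\log n .
\end{equation}

Put $\eta=\epsilon/12000$. Discard the columns of height $n$ and list the others by decreasing reduced height. Let $\cC_1$ consist of those of reduced height greater than $\eta n$. Let $\cC_2$ consist of the next $\lfloor\eta n\rfloor$ columns, or of all the remaining ones if there are fewer, and let $\cC_3$ be the rest.

By \eqref{eq:few}, $\cC_1$ has $O(\log n)$ columns. A single column gives a module of dimension at most $2^n$, so $\log D(\cC_1)=O(n\log n)$.

For $\cC_2$ we use Proposition \ref{prop:low} with $g=w$, $\tau=1-u/n$, $t=\max(\tau,1/e)$ and $L_0=\eta n$. Here $\|B\|\leq2$ and $\|B\|_2^2=n(1-\tau^2)\leq2u$, and the hypotheses hold because $800\eta\leq e^{-2}$. Since $t\leq e^{-u/n}$ and $400e^2\eta\leq\epsilon/4$, we obtain
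\[
\cM_h(w,q)^{1/q}\leq\exp\bigl(-(1-\epsilon/4)\,hu/n\bigr)\qquad\text{for }h,q\leq\eta n .
\]
Let $N'$ be the sum of the reduced heights in $\cC_2$. Lemma \ref{lem:holder} with $q_j=|\cC_2|$ gives $|s_\la(w)|\leq e^{-(1-\epsilon/4)N'u/n}D_n$. As $(1-\epsilon/4)(1+\epsilon)\geq1+\epsilon/2$, the choice of $w$ forces $N'<(1+\epsilon)n\log n$. By Lemma \ref{lem:dim}(c),
\[
\log D(\cC_2)\leq\tfrac12(1+\epsilon)\,n\log^2n+O(n\log n).
\]

If $\cC_3$ is not empty and its largest reduced height is $h_*$, then at least $\eta n$ columns have reduced height at least $h_*$. So $h_*=O(\log n)$ by \eqref{eq:few}. Let $a_i$ be the number of columns of $\cC_3$ with reduced height in $[2^i,2^{i+1})$. Only $O(\log\log n)$ of the $a_i$ are nonzero. For each of them, \eqref{eq:few} gives
\[
2^i\varphi(a_i)\leq n2^i\log(1+a_i/n)+n2^i=O(n\log n).
\]
Hence $\log D(\cC_3)=O(n\log n\log\log n)$ by Lemma \ref{lem:dim}(a) and (b).

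Adding the three estimates gives $\log D_n\leq(\frac12+\frac\epsilon2+o(1))n\log^2n$, which contradicts the hypothesis when $n$ is large.
\end{proof}

Because $r_\la^{(n-|\mu|,\mu)}$ increases with $n$, this has a consequence for the stable coefficients which holds for every shape.

\begin{cor}
Let $0<\epsilon\leq1$ and let $n$ be large in terms of $\epsilon$. If $\log s_\la(1^n)\geq(\frac12+\epsilon)n\log^2n$, then $\st_\mu$ occurs in $s_\la$ for every $\mu$ with $|\mu|+\mu_1\leq n$.
\end{cor}

\section{The irreducible character expansion of a Schur function}\label{sec:three}

We now prove part (3). Fix $\nu\vdash n$ and put
\[
d=n-\nu_1,\qquad F_m=f^{\nu/(n-m)}\ \ (0\leq m\leq n),\qquad F_m=0\ \ (m>n).
\]
Let $Q_k=p_k[H_+]$ and $Q_\rho=\prod_iQ_{\rho_i}$. Expanding each skew Schur function in \eqref{eq:lit} in power sums gives
\begin{equation}\label{eq:expand}
r_\la^\nu=\sum_{m=0}^n\frac1{m!}\sum_{w\in S_m}\chi^{\nu/(n-m)}(w)\,
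\bigl\langle s_\la,\,H_+^{m-u(w)}Q_{\rho(w)}\bigr\rangle ,
\end{equation}
where $\rho(w)\vdash u(w)$ lists the lengths of the nontrivial cycles of $w$. The identity permutations contribute exactly $T_\la^\nu$.

\begin{example}
For $\la=(2,1)$ we have $K_\la(2)=K_\la(3)=2$, and the other values are zero. For $\mu=(),(1),(2),(1,1),(2,1)$, the main term of \eqref{eq:stable} equals $\frac43,3,2,2,\frac23$. The exact expansion, computed in \cite{OZ}, is
\[
s_{21}=\st_{()}+3\st_1+2\st_2+2\st_{11}+\st_{21}.
\]
\end{example}

The next proposition is the key estimate. It says that each letter moved by $w$ costs a small factor in \eqref{eq:expand}.

\begin{prop}\label{prop:twist}
Let $k_0\leq N$ be a positive integer such that $R=k_0/(40\sqrt{LN})\geq2$. Put $\Dt_k=D_k$ for $k\geq k_0$ and $\Dt_k=e^{k_0}D_{k_0}$ for $k<k_0$. If $\rho\vdash u$ has no part equal to $1$, then for all $k\geq0$,
\[
|\langle s_\la,H^kQ_\rho\rangle|\leq(2e/R)^u\,\Dt_k .
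\]
\end{prop}

\begin{proof}
Every term of $Q_\rho$ has degree at least $u$, so we may assume that $u\leq N$. Let $\Xi_j$ denote the list of $j$-th roots of unity. For complex numbers $z_1,z_2,\ldots$, the Cauchy identity gives
\[
s_\la(1^k,z_1\Xi_{\rho_1},z_2\Xi_{\rho_2},\ldots)
=\Bigl\langle s_\la,\ H^k\prod_i\sum_{j\geq0}y_i^j\,p_{\rho_i}[h_j]\Bigr\rangle,
\qquad y_i=z_i^{\rho_i}.
\]
This is a polynomial $\Phi$ in the $y_i$. The quantity $\langle s_\la,H^kQ_\rho\rangle$ is obtained from $\Phi$ by applying, in each variable, the functional
\[
\phi\longmapsto\phi(1)-\phi(0)=\frac1{2\pi\sqrt{-1}}\oint\frac{\phi(y)\,dy}{y(y-1)}\,,
\]
where the contour is a circle about $0$ of radius greater than $1$. Take the circles $|y_i|=R^{\rho_i}$. Since $\prod_i(R^{\rho_i}-1)^{-1}\leq(2/R)^u$, it suffices to prove that
\begin{equation}\label{eq:carleman}
|s_\la(1^k,x_1,\ldots,x_u)|\leq e^u\,\Dt_k
\qquad\text{whenever }|x_i|=R\text{ for all $i$ and }\sum_ix_i=0 .
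\end{equation}

Put $k'=\max(k,k_0)$ and $M=k'+u$. Let $g$ be the $M\times M$ diagonal matrix with entries $1^k,0^{k'-k},x_1,\ldots,x_u$. We apply Proposition \ref{prop:low} to $g$ with $\tau=k/M$, $t=k'/M$ and $L_0=L$. We have
\[
\|B\|\leq2R,\qquad
\|B\|_2^2=k+uR^2-\frac{k^2}M\leq(k'-k)+2uR^2 .
\]
Since $LR^2=k_0^2/(1600N)$ and $k_0\leq\min(k',N)$, we have $L\leq k'/1600$ and
\[
200L\|B\|^2M\leq\frac{k_0^2(k'+N)}{2N}\leq k'^2=t^2M^2 .
\]
So the hypotheses of the proposition hold. Lemma \ref{lem:holder} with all $q_j=\la_1$ now gives
\[
|s_\la(g)|\leq D_M\,t^N\exp\Bigl(\frac{200NL\|B\|_2^2}{k'^2}\Bigr)
\leq D_M\,t^N\exp\Bigl(\frac u4+k'-k\Bigr).
\]
Finally, by \eqref{eq:hook},
\[
\frac{D_M\,t^N}{D_{k'}}=\prod_{x\in\la}\frac{1+\ct(x)/M}{1+\ct(x)/k'}
\leq\Bigl(1+\frac{2Lu}{k'^2}\Bigr)^N\leq e^{u/2}.
\]
These two inequalities prove \eqref{eq:carleman}.
\end{proof}

We also need to know that the numbers $F_m$ do not grow too quickly.

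\begin{lemma}\label{lem:F}
For $0\leq m<n$ we have $F_m\leq F_{m+1}$ and $(m+1-d)F_{m+1}\leq(m+1)F_m$.
\end{lemma}

\begin{proof}
The number $F_m$ counts the lattice words of content $\nu$ that begin with $n-m$ ones, which proves the first inequality. A word counted by $F_{m+1}$ has $m+1-d$ ones among its last $m+1$ letters. Moving any one of these to the front gives a word counted by $F_m$. The original word and the chosen letter can be recovered from the new word and the old position of that letter, and there are at most $m+1$ possible positions.
\end{proof}

\begin{partthree}
Let $0<\delta<1$ and $N\geq2$, and suppose that $\theta=L\log^2N/N$ is small in terms of $\delta$. If $n\geq2L$ and $n-\nu_1\leq(1-\delta)N/\log N$, then $T_\la^\nu>0$ and $r_\la^\nu=(1+O_\delta(\theta))\,T_\la^\nu$.
\end{partthree}

\begin{proof}
Since $L\geq\sqrt N$, the hypothesis on $\theta$ implies that $N$ and $n$ are large in terms of $\delta$. Put $c_2=c_1/6$.

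First suppose that $n\leq c_2N/\log N$. Every column has height at most $n/2$, and $\la_1\leq n/2$. Lemma \ref{lem:holder} with all $q_j=\la_1$ and Proposition \ref{prop:high} give
\[
\frac{|s_\la(w)|}{D_n}\leq(1+\la_1/n)^{-c_1uN/\la_1}\leq e^{-c_1uN/(2n)}\leq N^{-3u}.
\]
By \eqref{eq:orth}, $r_\la^\nu=(1+O(1/N))f^\nu D_n/n!$. On the other hand, \eqref{eq:step} gives $kD_{k-1}\leq N^{-2}D_k$ for $k\leq n$. Together with \eqref{eq:packed} and $F_m\leq F_n=f^\nu$, this shows that $T_\la^\nu=(1+O(N^{-2}))f^\nu D_n/n!$. The result follows in this case.

Now suppose that $n>c_2N/\log N$. Put
\[
k_1=\min\Bigl(n,\Bigl\lfloor\Bigl(1-\frac\delta2\Bigr)\frac N{\log N}\Bigr\rfloor\Bigr),
\qquad k_0=\lceil k_1/10\rceil,\qquad\Gamma=2/\delta .
\]
Then $k_1\geq c_2N/\log N$. As $\theta$ is small, $L\leq k_1/100$ and $k_1+L\leq N/\log N$. Proposition \ref{prop:twist} applies with this $k_0$, and the number $\xi=2e/R$ satisfies $\xi^2=O(\theta)$. We may assume that $\xi\Gamma\leq1/2$.

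If $k_1\leq m<n$, then $m+1\geq(1-\delta/2)N/\log N$, so $F_{m+1}\leq\Gamma F_m$ by Lemma \ref{lem:F}. Since $F_m$ is weakly increasing for $m\leq n$ and zero afterwards, we get
\begin{equation}\label{eq:growth}
F_{k+j}\leq\Gamma^jF_{\max(k,k_1)}\qquad\text{for all }k,j\geq0 .
\end{equation}

We compare both $T_\la^\nu$ and the error with the positive number $Z$ defined by
\[
Z=\sum_{k=k_1}^n\frac{D_kF_k}{k!}\,,\qquad\text{and we put}\qquad
Z_0=F_{k_1}\sum_{k<k_1}\frac{\Dt_k}{k!}\,.
\]
By \eqref{eq:step}, the terms with $k_0\leq k<k_1$ in the last sum add up to at most $(2/\log N)D_{k_1}/k_1!$. By \eqref{eq:ratio} and $k_1!\leq e^N$, the terms with $k<k_0$ add up to at most
\[
e^{k_0+1}D_{k_0}\leq e^{N/2}8^{-N}D_{k_1}\leq e^{-N/2}D_{k_1}/k_1!\,.
\]
Therefore
\begin{equation}\label{eq:Z0}
Z_0\leq\frac{3Z}{\log N}\,.
\end{equation}

Next, use \eqref{eq:packed}, \eqref{eq:growth} and $K_\la(m)\leq\Dt_m$ to obtain
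\[
Z\leq\sum_m\frac{K_\la(m)}{m!}\sum_{j\geq0}\frac{F_{m+j}}{j!}
\leq e^\Gamma\sum_m\frac{K_\la(m)}{m!}F_{\max(m,k_1)}
\leq e^\Gamma\,(T_\la^\nu+Z_0).
\]
Since $N$ is large, \eqref{eq:Z0} gives
\begin{equation}\label{eq:ZT}
Z\leq2e^\Gamma\,T_\la^\nu .
\end{equation}
In particular $T_\la^\nu>0$.

It remains to bound the terms of \eqref{eq:expand} with $w\neq1$. Expand $H_+^{m-u}=(H-1)^{m-u}$ by the binomial theorem and apply Proposition \ref{prop:twist}. We have $|\chi^{\nu/(n-m)}(w)|\leq F_m$, and at most $m!/(m-u)!$ permutations in $S_m$ move $u$ points. Hence
\begin{align*}
|r_\la^\nu-T_\la^\nu|
&\leq\sum_mF_m\sum_{u=2}^m\frac{\xi^u}{(m-u)!}\sum_k\binom{m-u}k\Dt_k
=\sum_k\frac{\Dt_k}{k!}\sum_{u\geq2}\sum_{j\geq0}\frac{\xi^u}{j!}F_{k+u+j}\\
&\leq e^\Gamma\sum_{u\geq2}(\xi\Gamma)^u\,(Z+Z_0)
\leq4\Gamma^2e^\Gamma\xi^2Z,
\end{align*}
where the second line uses \eqref{eq:growth} and \eqref{eq:Z0}. By \eqref{eq:ZT}, this is $O_\delta(\theta)\,T_\la^\nu$.
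\end{proof}

\begin{remark}
Some condition on each of the two shapes is needed in \eqref{eq:stable}. For a single column we have $s_{1^N}=\st_{1^N}+\st_{1^{N-1}}$ \cite{OZ}, so no term of small degree occurs. For any $\la$, the only term of degree $N$ in $s_\la$ is $\st_\la$.
\end{remark}

\section{The onset of stability}

The terms of \eqref{eq:T} are concentrated near $m=N/\log N$ once $n$ is large enough to allow this. We use this to locate the point at which the restriction coefficients approach their stable values.

\begin{theorem}\label{th:onset}
Fix $0<\delta<1$. Consider a sequence of pairs of partitions $\la\vdash N$ and $\mu\vdash d$ with $N\to\infty$, $L=o(N/\log^2N)$ and $d=o(N/\log N)$, and integers $n\geq d+\mu_1$. Then
\[
\frac{r_\la^{(n-d,\mu)}}{r_{\la\mu}}\longrightarrow
\begin{cases}
0&\text{if }n\leq(1-\delta)N/\log N,\\
1&\text{if }n\geq(1+\delta)N/\log N.
\end{cases}
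\]
\end{theorem}

\begin{proof}
Write $T(n)=T_\la^{(n-d,\mu)}$, and let $T(\infty)$ be its value for large $n$. Put
\[
b_k=\binom kd\frac{D_k}{k!}\,,\qquad k_2=\Bigl\lfloor\frac N{\log N}\Bigr\rfloor-L=(1-o(1))\frac N{\log N}\,.
\]
By \eqref{eq:packed} and \eqref{eq:skew}, the $k$-th term of $T(n)$ is at most $f^\mu b_k$. We use part (3) of Theorem \ref{th:main} with parameter $1/2$. If $n\geq k_2+\mu_1$, then $f^\mu b_{k_2}$ is one of the terms of $Z$. So by \eqref{eq:ZT} there is an absolute constant $c_3>0$ with
\begin{equation}\label{eq:lower}
T(n)\geq c_3f^\mu b_{k_2}\qquad\text{for }n\geq k_2+\mu_1 .
\end{equation}

For the first case we may assume, by monotonicity in $n$, that $n=\lfloor(1-\delta)N/\log N\rfloor$. By \eqref{eq:step}, $b_{k-1}\leq b_k/\log N$ for $k\leq k_2$. As $n<k_2$, we get $T(n)\leq2f^\mu b_{k_2}/\log N=o(T(\infty))$.

For the second case, let $k=\beta k_2$ with $\beta\geq1+\delta/2$. By \eqref{eq:ratio} and $k_2\log k_2=(1-o(1))N$,
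\begin{equation}\label{eq:tail}
\frac{b_k}{b_{k_2}}\leq(2\beta)^d\Bigl(\frac{k-L}{k_2-L}\Bigr)^Nk_2^{-(k-k_2)}
\leq\exp\bigl(N(\log\beta+1-\beta+o(1)\beta)\bigr)\leq e^{-c_4\beta N},
\end{equation}
where the $o(1)$ is uniform in $\beta$ and $c_4>0$ depends only on $\delta$. By \eqref{eq:skew}, the terms of $T(n)$ and $T(\infty)$ agree for $k\leq n-\mu_1$, and $n-\mu_1\geq(1+\delta/2)k_2$. Hence $T(\infty)-T(n)=o(f^\mu b_{k_2})=o(T(\infty))$.

In both cases the result now follows from part (3) of Theorem \ref{th:main}.
\end{proof}

The same estimates complete the proof of part (2).

\begin{cor}\label{cor:sharp}
Fix $0<\delta<1$. Let $\la$ be the square partition of $N=a^2$ and let $n=\lceil(1+\delta)N/\log N\rceil$. As $a\to\infty$,
\[
\log D_n\geq\Bigl(\frac1{2(1+\delta)}-o(1)\Bigr)n\log^2n
\qquad\text{and}\qquad
\frac{n!\,r_\la^{(n)}}{D_n}\longrightarrow\infty .
\]
\end{cor}

\begin{proof}
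All hook lengths are less than $2a$, so
\[
\log D_n\geq N\log\frac{n-a}{2a}=\Bigl(\frac12-o(1)\Bigr)N\log n .
\]
Since $N=(1+o(1))\,n\log n/(1+\delta)$, this is the first claim. For the second, take $\mu$ to be empty in the previous proof. By part (3) and \eqref{eq:lower}, $r_\la^{(n)}\geq(c_3-o(1))b_{k_2}$. By \eqref{eq:tail}, $D_n/n!=b_n\leq e^{-c_4N}b_{k_2}$.
\end{proof}

\begin{remark}
These examples also show that the exponent in part (1) has the right order. If part (1) held for all large $n$ with a constant $c>2$, then for small $\delta$ the right side of \eqref{eq:orth} would tend to zero along this sequence.
\end{remark}

\section{Appendix I: Low moments of minors}\label{sec:appI}

Here we prove Proposition \ref{prop:low}. Let $P$ be the projection onto the first $h$ columns of $U$. It is uniform of rank $h$, and $\Delta_h(U^*gU)$ is the determinant of $PgP$ on the image of $P$. Applying $\log y\leq(y^2-1)/2$ to the singular values divided by $t$, we have for every $t>0$
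\begin{equation}\label{eq:det}
|\Delta_h(U^*gU)|\leq t^h\exp\Bigl(\frac{\|PgP\|_2^2-ht^2}{2t^2}\Bigr).
\end{equation}

We begin with a comparison between $P$ and a Gaussian matrix. Arguments of this kind are standard; see for instance \cite{Tropp}.

\begin{lemma}\label{lem:gauss}
Let $P$ be a uniform projection of rank $h$ on $\CC^n$, and let $Y$ be a Hermitian matrix with all eigenvalues less than $n$. Then
\[
\EE\,e^{\tr PY}\leq\det(I-Y/n)^{-h}.
\]
If $\|Y\|\leq n/2$, this is at most $\exp(h\tr Y/n+h\|Y\|_2^2/n^2)$. If in addition $Y$ is positive semidefinite, it is at most $\exp(2h\tr Y/n)$.
\end{lemma}

\begin{proof}
Realize $P$ as the projection onto the column space of an $n\times h$ matrix $X$ of independent standard complex Gaussians. Given $P$, the law of $X$ is invariant under the unitary matrices that commute with $P$, so $\EE[XX^*\mid P]$ is a multiple of $P$. The norm $\|X\|_2$ is independent of $P$, so taking traces shows that the multiple is $n$. By Jensen's inequality,
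\[
\EE\,e^{\tr PY}\leq\EE\,e^{\tr(X^*YX)/n}=\det(I-Y/n)^{-h}.
\]
The other statements follow from $-\log(1-y)\leq y+y^2$ for $|y|\leq1/2$.
\end{proof}

The quadratic term in \eqref{eq:det} is handled by a decoupling argument, which replaces the two copies of $P$ by independent projections.

\begin{lemma}\label{lem:quad}
Let $\tr B=0$, $1\leq h\leq n/3$ and $b\geq0$, and suppose that $b\|B\|^2\leq n/200$. Then
\[
\EE\exp\bigl(b\|PBP\|_2^2\bigr)\leq\exp\bigl(384\,b\,h^2\|B\|_2^2/n^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $k=\lfloor n/2\rfloor\geq n/3$ and $k'=n-k\geq n/2$. Let $Q$ be a uniform projection of rank $k$, independent of $P$. The linear map $A\mapsto\EE[QA(I-Q)]$ on $n\times n$ matrices commutes with unitary conjugation, sends $I$ to zero, and has trace $kk'$. By Schur's lemma it acts on traceless matrices as the scalar $kk'/(n^2-1)$, which is at least $1/4$. Put $C=QB(I-Q)$. By Jensen's inequality,
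\[
\EE\exp\bigl(b\|PBP\|_2^2\bigr)\leq\EE\exp\bigl(16b\|PCP\|_2^2\bigr).
\]

Now fix $Q$, and let $X$ be the Gaussian matrix in the previous proof. Let $P_1$ and $P_2$ be the projections onto the column spaces of $QX$ and $(I-Q)X$. They are independent uniform projections of rank $h$ on the image and the kernel of $Q$, respectively. Since $PQ=PQP_1$ and $(I-Q)P=P_2(I-Q)P$, we have
\[
\|PCP\|_2^2\leq\|P_1CP_2\|_2^2=\tr(P_2C^*P_1C).
\]
We apply the last bound of Lemma \ref{lem:gauss} twice. First take $Y=16bC^*P_1C$ on the kernel of $Q$; its norm is at most $0.08n\leq k'/2$. Then take $Y=32b(h/k')CC^*$ on the image of $Q$; its norm is at most $0.11n\leq k/2$. This gives
\[
\EE\exp\bigl(16b\|P_1CP_2\|_2^2\bigr)
\leq\EE\exp\Bigl(\frac{32bh}{k'}\tr(P_1CC^*)\Bigr)
\leq\exp\Bigl(\frac{64bh^2\|C\|_2^2}{kk'}\Bigr).
\]
To finish, note that $\|C\|_2\leq\|B\|_2$ and $kk'\geq n^2/6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
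Put $B_0=(B+B^*)/2$. Then
\[
\|PgP\|_2^2=h\tau^2+2\tau\tr(PB_0)+\|PBP\|_2^2 .
\]
Since $\tau\leq t$, inequality \eqref{eq:det} and the Cauchy--Schwarz inequality give
\[
\cM_h(g,q)\leq t^{hq}
\Bigl(\EE\,e^{2q\tau t^{-2}\tr(PB_0)}\Bigr)^{1/2}
\Bigl(\EE\,e^{qt^{-2}\|PBP\|_2^2}\Bigr)^{1/2}.
\]
The matrix $Y=2q\tau t^{-2}B_0$ is traceless, and $\|Y\|\leq2L_0\|B\|/t\leq2\sqrt{L_0n/200}\leq n/2$. By Lemma \ref{lem:gauss}, the first square root is at most $\exp(2hq^2\|B\|_2^2/(tn)^2)$. By Lemma \ref{lem:quad} with $b=q/t^2$, the second is at most $\exp(192qh^2\|B\|_2^2/(tn)^2)$. The proposition follows because $h,q\leq L_0$.
\end{proof}

\section{Appendix II: High moments of minors}\label{sec:appII}

Here we prove Proposition \ref{prop:high}. We need one fact about the angles between random subspaces.

\begin{lemma}\label{lem:angles}
Let $n\geq300$, $n/20\leq b\leq n/2$ and $1\leq k\leq b/4$. Let $A$ be the compression of a uniform projection of rank $b$ on $\CC^n$ to a fixed subspace of dimension $k$. Then for $0\leq y\leq n/100$,
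\[
\EE\det\bigl(A(I-A)\bigr)^{-y}\leq6400^{ky}.
\]
\end{lemma}

\begin{proof}
By invariance we may instead fix the projection and let the subspace be the column space of an $n\times k$ Gaussian matrix $X$. If $X_1$ consists of the first $b$ rows of $X$, then $\det(X_1^*X_1)=\det A\cdot\det(X^*X)$. The two factors on the right are independent, since the column space of $X$ is independent of $X^*X$. By the Gram--Schmidt process, $\det(X^*X)$ is a product of independent gamma variables with parameters $n,n-1,\ldots,n-k+1$. The same holds for $X_1$ with $b$ in place of $n$. So for $y_0=\lfloor b/2\rfloor$,
\[
\EE(\det A)^{-y_0}=\prod_{i=0}^{k-1}\prod_{l=1}^{y_0}\frac{n-i-l}{b-i-l}
\leq\Bigl(\frac{4n}b\Bigr)^{ky_0}\leq80^{ky_0}.
\]
The same bound holds for $I-A$, because $n-b\geq b$. We have $2y\leq y_0$, so the lemma follows from the inequalities of Jensen and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
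We may assume that $u\geq2$, and we may replace $w$ by the diagonal matrix $g$ of its eigenvalues $x_1,\ldots,x_n$. Among the $j$-th roots of unity, $2\lfloor j/6\rfloor+1\geq j/5$ have real part at least $1/2$. If $j\geq2$, at least $\lfloor j/2\rfloor\geq j/3$ of them have real part at most $0$. So the set $J_1$ of indices $i$ with $\operatorname{Re}x_i\leq0$ has at least $u/3$ elements, and at least $n/5$ indices satisfy $\operatorname{Re}x_i\geq1/2$.

Choose a set $J_2$ of indices of the second kind, of size $\lceil n/5\rceil$ if $h\leq n/20$ and of size $\lfloor h/4\rfloor$ otherwise. Let $k$ be the smaller and $b$ the larger of $h$ and $|J_2|$. In both cases
\[
h/5\leq k\leq b/4,\qquad n/20\leq b\leq n/2 .
\]

Let $E_1$ and $E_2$ be the coordinate projections corresponding to $J_1$ and $J_2$. Then
\[
h-\|PgP\|_2^2=\frac12\sum_{i,j}|x_i-x_j|^2|P_{ij}|^2\geq\frac14\|E_1PE_2\|_2^2 .
\]
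By \eqref{eq:det} with $t=1$, it follows that $\cM_h(w,q)\leq\EE\exp(-\frac q8\|E_1PE_2\|_2^2)$.

In this expectation we may fix $P$ and conjugate the pair $(E_1,E_2)$ by a Haar unitary matrix. Given $E_2$, the projection $E_1$ is then uniform of rank $|J_1|$ on the kernel of $E_2$. We have $\|E_1PE_2\|_2^2=\tr(E_1Y)$, where $Y=(I-E_2)PE_2P(I-E_2)$. The nonzero eigenvalues of $Y$ are those of $E_2PE_2-(E_2PE_2)^2$. They are therefore the eigenvalues of $A(I-A)$, where $A$ is distributed as in Lemma \ref{lem:angles}. Apply Lemma \ref{lem:gauss} to $-qY/8$ on the kernel of $E_2$, whose dimension is at most $n$. With $y=u/100\leq|J_1|$, we obtain
\[
\cM_h(w,q)\leq\EE\det\Bigl(I+\frac q{8n}A(I-A)\Bigr)^{-|J_1|}
\leq\EE\det\Bigl(\frac q{8n}A(I-A)\Bigr)^{-y}
\leq\Bigl(\frac{51200\,n}q\Bigr)^{ky}.
\]

Put $q_0=10^{11}n$. For $q\geq q_0$ we have $51200n/q\leq(1+q/n)^{-1/2}$. Since $ky\geq hu/500$, this gives $\cM_h(w,q)\leq(1+q/n)^{-hu/1000}$. For $q<q_0$, Jensen's inequality gives
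\[
\cM_h(w,q)\leq\cM_h(w,q_0)^{q/q_0}\leq\exp\bigl(-10^{-14}huq/n\bigr)\leq(1+q/n)^{-10^{-14}hu}.
\]
So the proposition holds with $c_1=10^{-14}$.
\end{proof}

\end{document}
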